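\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\bz{\mathbf{z}}
\def\hH{\widehat{H}}
\def\eps{\varepsilon}
\def\rd{\mathrm{d}}
\def\Sym{\mathrm{Sym}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\Hol{\mathrm{Hol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

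\title{Ising statistics of Jackiw--Rossi vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vortices of the regularized Jackiw--Rossi theory are Ising anyons. On any closed surface, the Berry holonomy of the many-body ground states along a braid in a disc equals the Ising representation, including its Abelian phase $e^{i\pi/8}$, times a one-body phase. The error is exponentially small in the distance between the vortices, uniformly over all potentials below a fixed fraction of the gap. We also show that each vortex has spin $\frac1{16}$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A planar Dirac fermion coupled to a superconducting order parameter has one real zero mode for each unit of vorticity \cite{JR81,W81}. This is the Jackiw--Rossi theory, which also models a superconducting surface of a topological insulator \cite{FK08}. In \cite{N21}, Nagy put the theory in geometric form, described its low energy spectrum on complete surfaces, and assembled the zero modes into a \emph{Majorana bundle} over the vortex moduli space.

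The main reason to study this bundle is a prediction about parallel transport: the vortices should be \emph{Ising anyons}. That is, $2k$ distant vortices should have $2^k$ ground states, on which the counterclockwise exchange $\sigma_j$ of two neighbors acts by
\begin{equation}\label{eq:ising}
\rho(\sigma_j)=e^{i\pi/8}\,\frac{1+\gamma_{j+1}\gamma_j}{\sqrt2},
\end{equation}
where $\gamma_1,\dots,\gamma_{2k}$ are the Majorana operators of the vortices. The eigenvalues of $\rho(\sigma_j)$ are $e^{-i\pi/8}$ and $e^{3i\pi/8}$.

\smallskip

This representation comes from conformal field theory \cite{MR91,NW96}, and was proposed for superconductors in \cite{RG00}. Ivanov \cite{I01} obtained the second factor in \eqref{eq:ising} from the sign changes of the zero modes. The first factor cannot be seen in this way, because it is a Berry phase of the whole Dirac sea. It has been inferred from the algebraic theory of anyons \cite{K06} and from field theory \cite{SW16}. There are also derivations of such holonomies for trial states under a screening hypothesis \cite{R09}, and numerical computations \cite{LP09}. Whether the phase is universal in superconductors has been questioned; cf. \cite{dW25}. The closest rigorous results \cite{KS20,BGP26} concern Abelian flux defects and use a conserved charge, which a superconductor lacks. We know of no earlier proof of \eqref{eq:ising}, with its phase, as the Berry holonomy of a Bogoliubov--de Gennes Hamiltonian.

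\smallskip

In this paper we give such a proof. We regularize the Jackiw--Rossi Hamiltonian by a local term of fixed, arbitrarily small strength. We allow a chemical potential and a Zeeman field, which may be any measurable functions below a fixed fraction of the gap. The vortices are external fields of unit size on a closed surface $\Sigma$ of size $R$. Theorem~\ref{thm:main} states that if they trace out a braid $\beta$ in a disc, then the holonomy of the many-body ground states is
\[
\Hol=\exp\Big(2\pi i\sum_j\int_{z_j}\vartheta\Big)\,\rho(\beta)+O(e^{-cR}).
\]
Here $\rd\vartheta$ is a 2-form on $\Sigma$ that each vortex feels on its own, and its total flux is $\chi(\Sigma)/16$, up to the same error. The first factor is exactly $1$ for braids performed on a T-junction. On a homogeneous surface it is the Berry phase of a particle of spin $\frac1{16}$.

\smallskip

The proof exploits the fact that the zero modes persist when vortices collide, so that every braid in a disc bounds a surface over which the low energy states still form a vector bundle. A residue formula describes the Majorana bundle across the collisions. It gives the second factor in \eqref{eq:ising}, including the sign of its lift to the spin group. We then show that the Berry curvature of the Dirac sea is local. Hence it consists of a one-body term and a flux concentrated at the collisions. Both are determined by computing a Chern number for two different numbers of vortices.

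Spin and statistics have been related through the total Berry flux on a closed surface in the physics literature on the Hall effect \cite{L93,R08}, and Chern classes of Laughlin bundles over symmetric powers are computed in \cite{DK26}. The idea of combining a Chern number with the locality of the Berry curvature is used in \cite{HM15,BGP26}.

\subsection*{Organization of the paper:} In Section~\ref{sec:setup}, we define the Hamiltonian and its bundle of ground states. Section~\ref{sec:locality} contains the locality estimates, and Section~\ref{sec:majorana} treats the Majorana modes. In Section~\ref{sec:braiding}, we prove the main theorem. Section~\ref{sec:applications} gives three applications. In Appendix~\ref{app:fock}, we derive the formula for the Berry curvature in Fock space.

\section{Jackiw--Rossi theory on the vortex moduli space}\label{sec:setup}

Let $(\Sigma,g)$ be a closed, connected, oriented Riemannian surface, and let $\Theta$ be a square root of its canonical bundle. We use the metric $g_R=R^2g$, with $R$ large, and write $\Delta$ for its nonnegative Laplacian. In the notation of \cite{N21}, this amounts to taking $\tau=R^2$.

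Discs, cutoff functions and paths never depend on $R$. A quantity is \emph{tempered} if it is $O(R^N)$ for some $N$, and \emph{negligible} if it is $O(e^{-cR})$ for some $c>0$. We write $a\approx b$ if $a-b$ is negligible, in the operator norm in the case of operators. All such estimates are uniform in the potentials introduced below, and locally uniform in the positions of the vortices. Norms taken with $g$ and with $g_R$ differ by tempered factors. By interpolation, a negligible function with tempered derivatives of all orders has negligible derivatives on compact subsets.

\subsection{Vortex fields}

Let $d=2k\geqslant0$. Let $\cV\to\Sym^d(\Sigma)\times\Sigma$ be the holomorphic line bundle of the universal divisor, and let $\Phi$ be its canonical section. If the area exceeds $4\pi d$, then by \cite{B90}, over each divisor $\bz=z_1+\dots+z_d$ there is a unique Hermitian metric on $\cV$ whose curvature along $\Sigma$ solves the vortex equation
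\[
i\Lambda F=\tfrac12\big(1-|\Phi|^2\big).
\]
This metric is smooth in $\bz$, by the implicit function theorem, and we give $\cV$ its Chern connection on the total space. Along $\Sym^d(\Sigma)$, this connection moves the fields orthogonally to the gauge orbits, as in \cite{N17}. The function $u=\log|\Phi|^2$ satisfies
\begin{equation}\label{eq:taubes}
\Delta u=1-e^u-4\pi\sum_j\delta_{z_j}.
\end{equation}
Fix a smooth metric $|\cdot|_0$ on $\cV$, independent of $R$, and write $|\cdot|^2=e^v|\cdot|_0^2$.

\begin{lemma}\label{lem:vortex}
For $R$ large, the following hold uniformly on $\Sym^d(\Sigma)$.
\begin{enumerate}
\item We have $|\Phi|\leqslant1$, and $|\Phi|^2\geqslant\frac12$ outside balls of a fixed radius $r$ around the vortices. The function $|\Phi|^2$ and all its derivatives along $\Sigma$ are bounded independently of $R$.
\item The functions $e^{\pm v}$, and all derivatives of $v$ on $\Sym^d(\Sigma)\times\Sigma$, are tempered.
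\end{enumerate}
\end{lemma}

\begin{proof}
The maximum principle gives $u\leqslant0$. Let $\phi\leqslant0$ be a function on $\C$ that is supported in the disc of radius $\frac12$, is smooth away from the origin, and equals $\log|w|^2$ near it. Put $\phi_j=\phi(w_j/r)$, where $w_j$ is a holomorphic coordinate centered at $z_j$ in which $g_R$ is nearly Euclidean. Then $f=u-\sum\phi_j$ is smooth, and $\Delta f=1-e^u+O(r^{-2})$. If $r$ is large, then $e^u\geqslant\frac12$ at a minimum of $f$. Since $f\geqslant u$, we get $f\geqslant-\log2$ everywhere. Moreover, $f\leqslant-\sum\phi_j$ and $\Delta f$ is bounded, so interior estimates on unit balls bound $f$. Bootstrapping with $e^u=e^f\prod e^{\phi_j}$ bounds its derivatives. This proves (1).

Since $\log|\Phi|_0^2=\sum\log\mathrm{dist}_g(\cdot,z_j)^2+O(1)$, we also get $|v|\leqslant C\log R$. The equation
\[
\Delta v+e^v|\Phi|_0^2=1-2i\Lambda F_0
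\]
then shows that the derivatives of $v$ along $\Sigma$ are tempered. A derivative $v'$ of order $n\geqslant1$ in $\bz$ satisfies an equation that expresses $(\Delta+|\Phi|^2)v'$ through derivatives of order less than $n$. The Poincar\'e inequality on balls of a fixed large radius gives
\begin{equation}\label{eq:poincare}
\int_\Sigma\big(|\rd\varphi|^2+q\varphi^2\big)\geqslant c\int_\Sigma\varphi^2,
\end{equation}
whenever $q\geqslant0$, and $q\geqslant\frac12$ outside a bounded number of balls of radius $r$. Thus $\Delta+|\Phi|^2\geqslant c$, and (2) follows by induction on $n$ and elliptic estimates.
\end{proof}

Since $d$ is even, $\cV$ has a square root $\cL$ over $\cU\times\Sigma$ whenever $\cU$ is contractible. We always choose one. Rescaling $R$-independent local trivializations of $\cL$ by $e^{-v/4}$ gives unitary trivializations in which $\Phi$ and the connection forms have tempered derivatives. These are the trivializations used in all estimates below.

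\subsection{The Hamiltonian}

Let $S=S^+\oplus S^-$, with $S^\pm=\cL\Theta^{\pm1}$ and parity operator $\PP$. Let $D$ be the Dirac operator, so that $D^+=\sqrt2\,\overline\partial$. By Lemma~\ref{lem:vortex}, the elliptic estimates for $D$ hold with constants independent of $R$. Fix $t>0$. The Jackiw--Rossi operator is
\[
H=D+t\cA_\Phi,\qquad\cA_\Phi\Psi=\Phi\overline\Psi.
\]
It is odd and self-adjoint on the real Hilbert space $\cH=L^2(S)$, and the Jackiw--Rossi flow is $\dot\Psi=\PP H\Psi$. These are the conventions of \cite{N21}, up to complex conjugation. Let $J$ be the complex structure of $S$. Then $\cH\otimes\C=L^2(S)\oplus L^2(\overline S)$, and the charge $Q=-iJ$ equals $\pm1$ on the two summands.

\begin{definition}
Let $\eps\geqslant0$, and let $\mu$ and $m$ be bounded, measurable, real functions on $\Sigma$. The \emph{Bogoliubov--de Gennes operator} on $\cH\otimes\C$ is
\[
\hH=i\PP H+\eps D^4\Gamma+V,\qquad\Gamma=\PP Q,\qquad V=(\mu+m\PP)Q.
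\]
\end{definition}

Here $\mu$ is a chemical potential and $m$ is a Zeeman field. The term $\eps D^4\Gamma$ is a local ultraviolet regulator, similar to the momentum dependent mass in \cite{QHZ10}. The operator $\hH$ is self-adjoint, and it anticommutes with the conjugation of $\cH\otimes\C$. We write $i\PP H=\cD+W$, where $\cD=i\PP D$ and $\|W\|\leqslant t$. Since $\cD^2=D^2$ and $\Gamma$ anticommutes with $\cD$, we have
\begin{equation}\label{eq:square}
(\cD+\eps D^4\Gamma)^2=D^2+\eps^2D^8.
\end{equation}
For the rest of the paper, let
\[
\delta=\tfrac14\min\{t,\tfrac12\},\qquad\mbox{and assume that}\qquad\|\mu\|_{L^\infty}+\|m\|_{L^\infty}\leqslant\delta/4.
\]

\begin{lemma}\label{lem:gap}
There is $\eps_0\in(0,1]$, depending only on $t$, with the following property. For $0\leqslant\eps\leqslant\eps_0$, for $R$ large, and for every divisor, $\hH$ has exactly $d$ eigenvalues in $[-\frac12\delta,\frac12\delta]$, and no others in $(-\frac32\delta,\frac32\delta)$.
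\end{lemma}

\begin{proof}
As in \cite[Section~4.1]{N21}, the cross terms in $H^+H^-$ vanish, because $\Phi$ is holomorphic. If $\kappa$ is the Gaussian curvature of $g$, then the Weitzenb\"ock formula gives
\begin{equation}\label{eq:weitz}
H^+H^-=D^+D^-+t^2|\Phi|^2=\nabla^*\nabla+\frac{\kappa}{2R^2}+\frac{1-|\Phi|^2}4+t^2|\Phi|^2\geqslant9\delta^2.
\end{equation}
The real index of $H^+$ is $2\deg\cL=d$. Thus $\ker H=\ker H^+$ has dimension $d$, and the other eigenvalues of $i\PP H$ have modulus at least $3\delta$.

Let $V=0$. Let $G_\eps$ and $G_\eps^0$ be the resolvents at $i$ of $\hH$ and of $\hH-W$. By \eqref{eq:square}, $\|G^0_\eps-G^0_0\|\leqslant\sup_{x>0}\min\{\eps x^2,x^{-1}\}=\eps^{1/3}$. Since $G_\eps-G_0=(1-G_\eps W)(G^0_\eps-G^0_0)(1-WG_0)$, we get
\begin{equation}\label{eq:normres}
\|G_\eps-G_0\|\leqslant(1+t)^2\eps^{1/3}.
\end{equation}
Hence, for $\eps_0$ small, $d$ eigenvalues have modulus at most $\delta/4$ and the others at least $2\delta$. Adding $V$ moves them by at most $\delta/4$.
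\end{proof}

From now on $\eps\leqslant\eps_0$. Let $P$, $\Pi$ and $\overline P$ be the spectral projections of $\hH$ for $(\delta,\infty)$, $[-\delta,\delta]$ and $(-\infty,-\delta)$. The real vectors in $\im\Pi$ form a Euclidean vector bundle $\cK$ of rank $d$, with a connection defined by projection. For $\eps=0$ and $V=0$, this is the Majorana bundle of \cite{N21}.

For real $\omega$, let $G=(\hH-\delta-i\omega)^{-1}$ and $\langle\omega\rangle=(1+\omega^2)^{1/2}$. Then
\begin{equation}\label{eq:P}
P=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\infty}^\infty G\,\rd\omega.
\end{equation}
The operators $\langle\omega\rangle G$ and, by \eqref{eq:square}, $\eps D^4G$ are uniformly bounded. Call an operator \emph{subordinate} if it has the form $T=T_0+\eps T_3$, where $T_j$ is a differential operator of order at most $j$. Let $|T|$ be the supremum of the coefficients of $T_0$ and $T_3$. The inequality $x^3\langle\omega\rangle^{1/4}\leqslant x^4+\langle\omega\rangle$ and the elliptic estimates give
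\begin{equation}\label{eq:sub}
\|TG\|\leqslant C\,|T|\,\langle\omega\rangle^{-1/4},
\end{equation}
uniformly in $R$ and in $\eps\in[0,\eps_0]$.

Let $P_0=\frac12(1+\Gamma)$, which is the projection onto $E=L^2(S^+)\oplus L^2(\overline{S^-})$.

\begin{lemma}\label{lem:trace}
Fix $\eps>0$. Then $P-P_0$ and all its derivatives in $\bz$ are tempered in the Schatten class $\mathfrak S_{9/10}$, and hence in the trace norm.
\end{lemma}

\begin{proof}
The operator $(\eps D^4+2\delta)\Gamma$ has spectral projection $P_0$. If $G_\infty$ is its resolvent at $\delta+i\omega$, then
\[
P-P_0=-\frac1{2\pi}\int_{-\infty}^\infty G_\infty\,(\cD+W+V-2\delta\Gamma)\,G\,\rd\omega.
\]
For $0\leqslant a\leqslant4$, both resolvents map $L^2$ to the Sobolev space $L^2_a$ with norm $O(\langle\omega\rangle^{a/4-1})$. So the integrand maps $L^2$ to $L^2_{5/2}$ with norm $O(\langle\omega\rangle^{-9/8})$. A derivative in $\bz$ either differentiates the middle factor, or multiplies a resolvent on the right by an operator $TG$ or $TG_\infty$, with $T$ subordinate and $|T|$ tempered. Thus the same bound holds for all derivatives, with tempered constants. By Weyl's law, the inclusion $L^2_{5/2}\to L^2$ is tempered in $\mathfrak S_p$ for every $p>\frac45$.
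\end{proof}

\subsection{The bundle of ground states}

Let $\eps>0$, and let $\cF=\bigwedge E$ be the Fock space of particles in $S^+$ and holes in $S^-$. Gauge transformations of $\cL$ act on it unitarily. It carries the Clifford multiplication
\[
\gamma(\psi)=\sqrt2\,\big(a^*(P_0\psi)+a(P_0\overline\psi)\big),\qquad\psi\in\cH\otimes\C,
\]
where $a^*$ and $a$ are the creation and annihilation operators. The many-body Hamiltonian is the second quantization of $\hH$, shifted so that its lowest energy is zero.

\begin{definition}
The \emph{ground state bundle} consists of the states that contain no quasiparticle of energy above $\delta$:
\[
\cG=\big\{\,\Psi\in\cF\ \big|\ \gamma(\overline\psi)\Psi=0\mbox{ for all }\psi\in\im P\,\big\}.
\]
Its \emph{Berry connection} is defined as follows. Along a path of divisors, the connection of $\cL$ identifies all the Fock spaces with one another. A section of $\cG$ is parallel if its derivative is orthogonal to $\cG$.
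\end{definition}

The connection of $\cL$ also induces a connection $\nabla$ on the bundle of Hilbert spaces $\cH$. Its curvature $F_\cH$ acts by multiplication with the curvature of $\cL$ in the directions of $\bz$. The following lemma is proved in Appendix~\ref{app:fock}.

\begin{lemma}\label{lem:fock}
The spaces $\cG$ form a smooth bundle of irreducible Clifford modules over $\cK$, of rank $2^k$, and the Clifford multiplication is parallel. The normalized Chern form $\Omega=2^{-k}\frac i{2\pi}\mathrm{tr}(F_\cG)$ equals
\begin{equation}\label{eq:Omega}
\Omega=\frac1{4\pi i}\Tr\big(P\,\nabla P\wedge\nabla P+(P-P_0)F_\cH\big).
\end{equation}
Over a contractible base, where $\Omega=\rd\varpi$, the holonomy of $\cG$ along a loop is
\begin{equation}\label{eq:hol}
\Hol=\exp\Big(2\pi i\oint\varpi\Big)\,\widetilde h,
\end{equation}
where $\widetilde h\in\Spin(\cK)$ is the holonomy of the spin structure of $\cK$.
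\end{lemma}

\section{Locality of the Berry curvature}\label{sec:locality}

A \emph{family} is a holomorphic map from a polydisc $\cU$ to some $\Sym^d(\Sigma)$, together with a square root $\cL$. Two families over $\cU$ \emph{agree over} an open disc $O\subset\Sigma$ if they have the same vortices in $O$ at every point of $\cU$. Their degrees may differ, and may be zero. We mark the objects of the second family by primes. For cutoff functions, $\zeta\prec\widetilde\zeta$ means that $\widetilde\zeta=1$ near the support of $\zeta$.

\begin{lemma}\label{lem:locfields}
If two families agree over $O$, then $u-u'$ and all its derivatives are negligible on compact subsets of $\cU\times O$.
\end{lemma}

\begin{proof}
On $\cU\times O$, the function $\varphi=u-u'$ is the sum of $v-v'$ and a smooth function independent of $R$. So its derivatives are tempered. By \eqref{eq:taubes}, $(\Delta+q)\varphi=0$ on $O$, where $q=\int_0^1e^{su+(1-s)u'}\rd s$. For $\xi$ compactly supported in $O$, \eqref{eq:poincare} gives
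\[
c\int\xi^2\varphi^2\leqslant\int\big(|\rd(\xi\varphi)|^2+q\xi^2\varphi^2\big)=\int|\rd\xi|^2\varphi^2.
\]
Take $\xi=\zeta_2e^{c'R\zeta_1}$, with $\zeta\prec\zeta_1\prec\zeta_2$ supported in $O$. Then $|\rd\xi|\leqslant Cc'\xi+|\rd\zeta_2|$. For $c'$ small, the first term can be absorbed, so $\|\zeta\varphi\|_{L^2}$ is negligible. Interpolation concludes the proof.
\end{proof}

Over $\cU\times O$ there is a holomorphic isomorphism $\cV\to\cV'$ that takes $\Phi$ to $\Phi'$. We rescale it to be unitary, and lift it to the square roots. By Lemma~\ref{lem:locfields}, the connections and the sections of the two families then differ negligibly, with all derivatives. We use this identification in the next two lemmata.

\begin{lemma}\label{lem:locP}
Let two families agree over $O$, and let $\zeta\prec\widetilde\zeta$ be supported in $O$. Then, uniformly in $\eps\in[0,\eps_0]$,
\[
\zeta P\approx\zeta P\widetilde\zeta\qquad\&\qquad\zeta P\widetilde\zeta\approx\zeta P',
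\]
and likewise for $\Pi$. If $\zeta$ is any cutoff function whose support contains no vortex, then $\zeta\Pi\approx0$.
\end{lemma}

\begin{proof}
We use the argument of Combes and Thomas \cite{CT73}. Let $\varphi$ be a smooth real function on $\Sigma$. The operator $T=e^{cR\varphi}\hH e^{-cR\varphi}-\hH$ is subordinate, with $|T|=O(c)$. For $c$ small, \eqref{eq:sub} gives $\|TG\|\leqslant\frac12$, so that $\|e^{cR\varphi}Ge^{-cR\varphi}\|\leqslant2\|G\|$. Hence, if $\zeta_1$ and $\zeta_2$ have disjoint supports, then
\begin{equation}\label{eq:CT}
\|\zeta_1G\zeta_2\|\leqslant Ce^{-cR}\langle\omega\rangle^{-1}.
\end{equation}
Now consider the identity
\[
\zeta G\widetilde\zeta-\zeta G'=\zeta G\big([\widetilde\zeta,\hH']+(\hH'-\hH)\widetilde\zeta\big)G'.
\]
Both operators in the parentheses are subordinate. The first has bounded coefficients, supported away from the support of $\zeta$. The second has negligible coefficients. By \eqref{eq:sub} and \eqref{eq:CT}, the right side has norm $O(e^{-cR}\langle\omega\rangle^{-5/4})$. Integrating in $\omega$ gives $\zeta P\widetilde\zeta\approx\zeta P'$. If the two families are equal, this is the first claim. The same estimates hold for $\overline P$ by conjugation, and thus for $\Pi$.

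For the last claim, we may assume by a partition of unity that $\zeta$ is supported in a disc without vortices. We then compare with the family of degree zero, for which $\Pi'=0$.
\end{proof}

For $\eps>0$ and a smooth function $\zeta$, define
\[
\Omega^\zeta=\frac1{4\pi i}\Tr\Big(\zeta\big(P\,\nabla P\wedge\nabla P+(P-P_0)F_\cH\big)\Big).
\]
This 2-form on $\cU$ is linear in $\zeta$, and it vanishes for a constant family.

\begin{lemma}\label{lem:locOmega}
Fix $\eps>0$. If two families agree over $O$ and $\zeta$ is supported in $O$, then $\Omega^\zeta\approx(\Omega')^\zeta$. In particular, $\Omega^\zeta\approx0$ if no vortex moves near the support of $\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace} and interpolation in $\bz$, the two estimates of Lemma~\ref{lem:locP} also hold for $\nabla P$. Choose $\zeta\prec\zeta_1\prec\zeta_2\prec\zeta_3$ supported in $O$. Then
\[
\Tr(\zeta P\,\nabla P\wedge\nabla P)\approx\Tr\big((\zeta P\zeta_1)(\zeta_1\nabla P\zeta_2)\wedge(\zeta_2\nabla P\zeta_3)\big),
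\]
and each factor on the right may be replaced by its primed version. Indeed, at each step one factor is negligible in the operator norm, and one of the others is tempered in the trace norm.

For the second term, let $A=\zeta(P-P_0)\zeta_1-\zeta(P'-P_0')\zeta_1$. It is negligible in the operator norm and tempered in $\mathfrak S_{9/10}$. Since $\|A\|_1\leqslant\|A\|^{1/10}\|A\|_{9/10}^{9/10}$, it is negligible in the trace norm. The curvatures $F_\cH$ and $F'_\cH$ are tempered multiplication operators that differ negligibly on the support of $\zeta$. This proves the first claim. The second follows by a partition of unity and comparison with a constant family.
\end{proof}

A divisor is \emph{simple} if its points are distinct.

\begin{corollary}\label{cor:onebody}
Fix $\eps>0$. There is a real 2-form $\Omega_1$ on $\Sigma$ such that, for every $d$ and every square root, on compact sets of simple divisors
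\[
\Omega\approx\sum_{j=1}^dz_j^*\Omega_1.
\]
\end{corollary}

\begin{proof}
Cover $\Sigma$ by finitely many small discs $O_\alpha$, and pick points $x_\alpha$ outside their closures. Let $\Omega_\alpha$ be the form $\Omega$ of the family $z\mapsto z+x_\alpha$, with $z\in O_\alpha$. Glue these forms with a partition of unity to get $\Omega_1$.

Near a simple divisor, let $\zeta_j$ be cutoff functions, supported in small disjoint discs, that equal $1$ near $z_j$. By Lemma~\ref{lem:locOmega}, $\Omega\approx\sum_j\Omega^{\zeta_j}$. If $z_j\in O_\alpha$, then our family agrees with the family $z_j+x_\alpha$ over the $j$th disc. Applying the lemma twice more, we get $\Omega^{\zeta_j}\approx z_j^*\Omega_\alpha^{\zeta_j}\approx z_j^*\Omega_\alpha$. This holds for every such $\alpha$, so $\Omega^{\zeta_j}\approx z_j^*\Omega_1$.
\end{proof}

\section{The Majorana modes}\label{sec:majorana}

\subsection{The model case}

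We first let $\eps=0$ and $V=0$, so that $\cK=\ker H^+$. Let $\cT$ be the bundle of rank $d$ whose fiber at $\bz$ consists of the germs of holomorphic sections of $\cL\Theta$ at the points of $\bz$, modulo multiples of $\Phi$. If $f$ and $f'$ are such germs, then $ff'/\Phi$ is a meromorphic 1-form. So $\cT$ has the nondegenerate, symmetric, complex bilinear form
\[
(f,f')=\frac\pi t\sum_{z\in\bz}\Res_z\frac{ff'}\Phi.
\]
We normalize $\Theta$ so that the square of a unit frame is $\rd w$, at a point where $g_R=|\rd w|^2$.

The next lemma is a global version of the localization formula in \cite[Section~2.1]{N21}. A similar real structure on a space with a residue pairing appears in \cite{CV91}.

\begin{lemma}\label{lem:residue}
Over all divisors, simple or not, there is a smooth isomorphism $\iota:\cK\otimes\C\to\cT$ that takes the bilinear extension of the $L^2$ inner product to $(\cdot,\cdot)$. At a simple divisor, $\iota$ evaluates a zero mode at the vortices.
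\end{lemma}

\begin{proof}
Let $\psi\in\cK$. Near the vortices, solve $D^+\xi=-t\overline\psi$ for a section $\xi$ of $\cL^{-1}\Theta$. Then $\psi-\Phi\xi$ is holomorphic. Its class $\iota\psi\in\cT$ does not depend on $\xi$. It is smooth in $\bz$, because $\xi$ can be chosen to be.

For $\psi,\psi'\in\cK$, the equation $D^+\psi=-t\Phi\overline\psi$ gives, away from the vortices,
\begin{equation}\label{eq:stokes}
\rd\Big(\frac{\psi\psi'}\Phi\Big)=-2it\,\mathrm{Re}\langle\psi,\psi'\rangle\,\rd A.
\end{equation}
Near the vortices, $\psi\psi'/\Phi$ differs from $(\iota\psi)(\iota\psi')/\Phi$ by a smooth form. Thus Stokes' theorem gives $\langle\psi,\psi'\rangle_\cH=(\iota\psi,\iota\psi')$. The complexification of $\iota$ therefore preserves a nondegenerate form. So it is injective, and the ranks are equal.
\end{proof}

At a simple divisor, $\cT$ is the orthogonal sum of the lines $(\cL\Theta)_{z_j}$. Each line contains two vectors $\pm e_j$ with $(e_j,e_j)=1$, namely the square roots of $\frac t\pi\nabla\Phi(z_j)$. Along a loop of simple divisors, the frame $(e_1,\dots,e_d)$ comes back changed by a signed permutation.

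Let $U\subset\Sigma$ be an open disc. Then $\Sym^d(U)$ is contractible. Hence a continuous orthonormal frame of $\cT$ or $\cK$ along a loop in $\Sym^d(U)$ has a \emph{lifted monodromy}. To define it, we trivialize the bundle, regard the frame as a path in the special orthogonal group starting at the identity, and lift this path to the spin group. For the frame $(e_j)$, this gives a representation of the braid group. We fix a base divisor in $U$ and standard generators $\sigma_j$, where $\sigma_j$ exchanges $z_j$ and $z_{j+1}$ counterclockwise.

\begin{lemma}\label{lem:monodromy}
The signs of the vectors $e_j$ at the base divisor can be chosen so that the lifted monodromy of $\sigma_j$ is $(1+e_{j+1}e_j)/\sqrt2$, for all $j$.
\end{lemma}

\begin{proof}
Move $z_j$ and $z_{j+1}$ toward each other along the arc that defines $\sigma_j$. In a local coordinate $w$, the loop becomes $\{z_j,z_{j+1}\}=\{w^2=s\}$, where $s$ runs once around a small circle and the other vortices are fixed. We may compute the lift with a trivialization over the disc bounded by this circle.

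The vectors $e_l$ with $l\neq j,j+1$ extend over the disc. In a suitable holomorphic frame of $\cL\Theta$, their orthogonal complement is $\C[w]/(w^2-s)$, with the form $\sum\Res\big(ff'\,\rd w/(w^2-s)\big)$. In the basis $1,w$, this form does not depend on $s$:
\[
(1,1)=(w,w)=0,\qquad(1,w)=1.
\]
The unit vectors supported at $\sqrt s$ and at $-\sqrt s$ are
\[
f_+=\tfrac1{\sqrt2}\big(s^{-1/4}w+s^{1/4}\big),\qquad f_-=\tfrac i{\sqrt2}\big(s^{-1/4}w-s^{1/4}\big).
\]
When $s$ is multiplied by $e^{i\phi}$, this pair rotates in its own plane by the angle $\phi/4$. The total angle is $\pi/2$, so the lift is $(1\pm e_{j+1}e_j)/\sqrt2$. Choosing the signs of $e_2,\dots,e_d$ in turn makes each sign positive.
\end{proof}

\subsection{The general case}

We now fix $\eps\in(0,\eps_0]$, allow $V\neq0$, and fix a compact set of simple divisors. Let $\zeta_j$ be a bump function that is centered at $z_j$, moves with it, and equals $1$ near it. We take the supports to be small and disjoint.

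\begin{lemma}\label{lem:frames}
For $R$ large, $\cK$ has a distinguished orthonormal frame $(\psi_j)$, defined up to signs, with the following properties.
\begin{enumerate}
\item We have $\zeta_j\psi_j\approx\psi_j$ and $\hH\psi_j\approx0$.
\item Along any piecewise smooth path in the compact set, parallel transport in $\cK$ agrees with the continuation of the frame, up to a negligible error.
\item Along any loop in the compact set over which $\cL$ is defined, $(\psi_j)$ and $(e_j)$ change by the same signed permutation. For loops in $\Sym^d(U)$, their lifted monodromies are also the same.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the operators with data $(s\eps,sV)$, for $s\in[0,1]$. Their projections $\Pi$ are norm continuous in $s$, by \eqref{eq:normres} at $s=0$, and Lemma~\ref{lem:locP} holds uniformly in $s$. If $\zeta\prec\zeta_j$ equals $1$ near $z_j$, then that lemma gives
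\[
\zeta_j\Pi\approx\zeta\Pi\approx\zeta\Pi\zeta_j\approx\zeta_j\Pi\zeta_j.
\]
The last operator is self-adjoint, so $[\zeta_j,\Pi]\approx0$. It follows that the symmetric endomorphisms $A_j=\Pi\zeta_j\Pi$ of $\cK$ satisfy
\[
A_j^2\approx A_j,\qquad A_jA_l\approx0\quad(j\neq l),\qquad\sum_jA_j\approx1.
\]

Let $s=0$, and write $\iota\psi=\sum x_j(\psi)e_j$. Multiply \eqref{eq:stokes} by $\zeta_j$ and integrate. On the support of $\rd\zeta_j$, the zero modes are negligible in $L^2$ and $|\Phi|^2\geqslant\frac12$. Hence, for unit vectors $\psi,\psi'\in\cK$,
\[
\langle\psi,A_j\psi'\rangle\approx x_j(\psi)\,x_j(\psi').
\]
In particular, $x_j(\psi)^2$ is negligibly close to $[0,1]$, so $x_j\approx\mathrm{Re}\,x_j$. Thus $A_j$ has exactly one eigenvalue near $1$, and $\iota$ maps its unit eigenvectors negligibly close to $\pm e_j$.

By continuity, $A_j$ has exactly one eigenvalue near $1$ for every $s$. The corresponding unit eigenvectors are orthonormal up to a negligible error. We define $(\psi_j)$ by orthonormalizing them with the polar decomposition, which commutes with signed permutations. At $s=0$, the frames $(\iota\psi_j)$ and $(e_j)$ are close along the whole loop. Their monodromies and lifted monodromies lie in finite groups, so they coincide. For the same reason, those of $(\psi_j)$ do not change with $s$. This proves (3).

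Now let $s=1$. The first part of (1) follows from $A_j\psi_j\approx\psi_j$ and $[\zeta_j,\Pi]\approx0$. The operator $[\hH,\zeta_j]$ is subordinate and supported away from the vortices, so $[\Pi\hH\Pi,A_j]=\Pi[\hH,\zeta_j]\Pi\approx0$. Thus $\Pi\hH\Pi$ is diagonal in our frame, up to a negligible error. Its diagonal entries vanish, because $-i\hH$ is real and skew-adjoint. This proves (1).

Finally, the covariant derivative of $A_j$ along a path is
\[
\Pi(\nabla\Pi)(1-\Pi)\zeta_j\Pi+\Pi\zeta_j(1-\Pi)(\nabla\Pi)\Pi+\Pi\dot\zeta_j\Pi.
\]
It is negligible, since $\nabla\Pi$ is tempered and $\dot\zeta_j$ vanishes near the vortices. So parallel transport intertwines the operators $A_j$, up to a negligible error. It therefore carries $\psi_j$ negligibly close to $\pm\psi_j$, and the sign is positive by continuity. This proves (2).
\end{proof}

\section{Braiding on closed surfaces}\label{sec:braiding}

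Fix $\eps\in(0,\eps_0]$. By \eqref{eq:hol}, it remains to compute the flux of $\Omega$ through a surface that meets the collision locus. We do this in two lemmata.

Let $\pi:C\to\Sigma$ be the $\Z_2$-homology cover, or a branched double cover if $\Sigma$ is a sphere, and let $n$ be its degree. Fix distinct points $x_2,\dots,x_d$ that are not branch values, and consider the map
\[
C\to\Sym^d(\Sigma);\quad c\mapsto\pi(c)+x_2+\dots+x_d.
\]
The pullback of $\cV$ to $C\times\Sigma$ has a square root $\cL$. Indeed, the three K\"unneth components of its Chern class are even, because $n$ and $d$ are even and $\pi^*$ vanishes on $H^1(\Sigma;\Z_2)$.

\begin{lemma}\label{lem:chern}
If $d>-\chi(\Sigma)$ and $d\geqslant2$, then $\displaystyle\frac1n\int_C\Omega=\frac{\chi(\Sigma)+2(d-1)}{16}$.
\end{lemma}

\begin{proof}
The integral equals $2^{-k}\deg\cG$. It is therefore unchanged by deformations of $\hH$ during which a gap separates the $d$ lowest eigenvalues, in modulus, from the others. The formula in the proof of Lemma~\ref{lem:trace} shows that $P$ is continuous in the trace norm along each of the following deformations. We keep $R$ fixed.

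By Lemma~\ref{lem:gap}, we can deform $V$ to zero and make $\eps$ as small as we like. Next, we decrease $t$ to zero. The operator $H^-$ stays injective. For $t>0$ this follows from the first equality in \eqref{eq:weitz}. For $t=0$ it holds because $\ker D^-\cong H^0(\cL^{-1}\Theta)^*$ and $\cL^{-1}\Theta$ has negative degree. By compactness, the nonzero eigenvalues of $H$ stay away from zero. By \eqref{eq:normres}, this gap persists for $\eps$ small.

We arrive at $\cD+\eps D^4\Gamma$. Finally, we deform it through $s\cD+\eps D^4\Gamma$ to $s=0$, which does not change its kernel. At the end, $P$ is the projection onto the orthogonal complement of $\ker D^+$ in $E$. Hence $\cG\cong\bigwedge\ker D^+$, and $\ker D^+$ has complex rank $k$. The families index theorem \cite{AS71} gives
\[
2^{-k}\deg\cG=\frac12\deg(\ker D^+)=\frac14\int_{C\times\Sigma}c_1(\cL)^2=\frac1{16}\int_{C\times\Sigma}c_1(\cV)^2.
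\]
On $\Sigma\times\Sigma$, the divisor of $\Phi$ is the sum of the diagonal and the curves $\Sigma\times\{x_l\}$. Its self-intersection number is $\chi(\Sigma)+2(d-1)$.
\end{proof}

Let $x\in\Sigma$, and let $O$ be a small disc around $x$. Consider a family $z\mapsto z+x+\mathbf x$, where $\mathbf x$ is a fixed simple divisor away from the closure of $O$. The \emph{collision flux} at $x$ is
\[
\theta(x)=\int_{z\in O}(\Omega-\Omega_1).
\]
Up to a negligible error, it does not depend on $O$, by Corollary~\ref{cor:onebody}. By Lemma~\ref{lem:locOmega}, applied with a cutoff function equal to $1$ near the closure of $O$, it also does not depend on $\mathbf x$, on $d$, or on the square root. This is the step where we need locality through a collision.

\begin{lemma}\label{lem:flux}
For every $x\in\Sigma$ we have $\theta(x)\approx\frac18$. Furthermore, $\int_\Sigma\Omega_1\approx\frac{\chi(\Sigma)}{16}$.
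\end{lemma}

\begin{proof}
Split the integral in Lemma~\ref{lem:chern} into the parts over small discs around the points $x_l$, and the rest. By Corollary~\ref{cor:onebody},
\begin{equation}\label{eq:count}
\int_\Sigma\Omega_1+\sum_{l=2}^d\theta(x_l)\approx\frac{\chi(\Sigma)+2(d-1)}{16},
\end{equation}
for every even $d\geqslant2$ with $d>-\chi(\Sigma)$. Given distinct points $x$ and $x'$, choose the $x_l$ different from both, and choose $\pi$ unbranched over all these points. Compare \eqref{eq:count} with the same formula for the $d+1$ points $x_2,\dots,x_d,x,x'$. This gives $\theta(x)+\theta(x')\approx\frac14$. Applying this to the three pairs among three distinct points gives $\theta(x)\approx\frac18$. The second claim now follows from \eqref{eq:count}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(\Sigma,g)$ be a closed, connected, oriented Riemannian surface. Let $t>0$, $0<\eps\leqslant\eps_0(t)$, and $\|\mu\|_{L^\infty}+\|m\|_{L^\infty}\leqslant\delta/4$. For $R$ large, there is a real 2-form $\Omega_1$ on $\Sigma$, independent of the number of vortices, such that
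\[
\int_\Sigma\Omega_1=\frac{\chi(\Sigma)}{16}+O(e^{-cR}),
\]
and with the following properties. Let $U\subset\Sigma$ be an open disc, and write $\Omega_1|_U=\rd\vartheta$. Let $\bz$ be a piecewise smooth loop of simple divisors in $\Sym^{2k}(U)$, with $k\geqslant1$, strands $z_j$, and braid $\beta$.
\begin{enumerate}
\item Along the loop, the many-body Hamiltonian has $2^k$ eigenvalues of size $O(e^{-cR})$, and its other eigenvalues exceed $\delta$. The former eigenvectors span $\cG$, which is an irreducible module over the Majorana operators $\gamma_j=\gamma(\psi_j)$, with $\psi_j$ localized at $z_j$.
\item For a choice of the signs of the $\gamma_j$ at the base point that does not depend on $\beta$, the Berry holonomy of $\cG$ satisfies
\[
\Big\|\Hol(\bz)-\exp\Big(2\pi i\sum_j\int_{z_j}\vartheta\Big)\rho(\beta)\Big\|\leqslant Ce^{-cR},
\]
where $\rho$ is the Ising representation \eqref{eq:ising}.
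\end{enumerate}
The positive constants $C$ and $c$, and the lower bound on $R$, depend on $\Sigma$, $g$, $t$, $\eps$ and the loop, but not on $\mu$ or $m$.
\end{theorem}

\begin{proof}
Let $\Omega_1$ be as in Corollary~\ref{cor:onebody}. Its integral is given by Lemma~\ref{lem:flux}. Part (1) follows from Lemmata~\ref{lem:gap}, \ref{lem:fock} and \ref{lem:frames}.

For part (2), we use \eqref{eq:hol} on $\Sym^d(U)$. By Lemma~\ref{lem:frames}, a parallel frame of $\cK$ stays negligibly close to $(\psi_j)$ along the whole loop. Hence $\widetilde h$ is negligibly close to the lifted monodromy of $(\psi_j)$. Let $e(\beta)$ be the sum of the exponents in a word for $\beta$. By Lemmata~\ref{lem:monodromy} and \ref{lem:frames},
\begin{equation}\label{eq:spinpart}
\widetilde h\approx e^{-i\pi e(\beta)/8}\rho(\beta).
\end{equation}

Now pull $\varpi$ back to $U^d$, and let $\xi=\varpi-\sum z_j^*\vartheta$. By Corollary~\ref{cor:onebody}, $\rd\xi$ is negligible on compact subsets of the complement $X$ of the diagonals in $U^d$. Thus the integrals of $\xi$ over homologous cycles in $X$ differ negligibly. The group $H_1(X;\Z)$ is freely generated by the loops $c_{jl}$, for $j<l$, in which $z_j$ runs counterclockwise around $z_l$ on a small circle \cite{A69}. By Stokes' theorem in $U^d$, the integral of $\xi$ over $c_{jl}$ is a collision flux. So, by Lemma~\ref{lem:flux}, it is negligibly close to $\frac18$.

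If we traverse our loop $N=d!$ times, then it lifts to a closed loop in $X$. Its class is $\sum n_{jl}c_{jl}$, where the $n_{jl}$ are the linking numbers of the strands, and $2\sum n_{jl}=Ne(\beta)$. The integral of $\xi$ over the lift is therefore negligibly close to $Ne(\beta)/16$. Dividing by $N$, we get
\[
\oint\varpi\approx\frac{e(\beta)}{16}+\sum_j\int_{z_j}\vartheta.
\]
Substituting this and \eqref{eq:spinpart} into \eqref{eq:hol} concludes the proof.
\end{proof}

\begin{remark}
On the sphere, every piecewise smooth loop of divisors lies in a disc. For loops that wind around the handles of $\Sigma$, Lemma~\ref{lem:frames} determines the holonomy up to a scalar, which we do not compute.
\end{remark}

\begin{remark}
The composition of $\PP$ with complex conjugation intertwines the operators with data $(\eps,V)$ and $(-\eps,-V)$. So for $\eps<0$, with the Fock space built on $\overline E$, the holonomy is the complex conjugate one. This dependence on the sign of the regulator is the parity anomaly; cf. \cite{SW16}.
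\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Topological protection}

The one-body phase can be eliminated by braiding on a T-junction, as proposed in \cite{LW03,AOR11}. Every braid can be performed in this way.

\begin{corollary}
If the vortices move within a tree embedded in $U$, then
\[
\Hol(\bz)=\rho(\beta)+O(e^{-cR}),
\]
uniformly in $\mu$ and $m$.
\end{corollary}

\begin{proof}
The strands form a 1-cycle in the tree, so each edge is traversed equally often in both directions. Hence $\sum_j\int_{z_j}\vartheta=0$.
\end{proof}

Thus, up to an exponentially small error, the whole unitary operator, including its phase, is independent of the metric, of the disorder, and of the constants $t$ and $\eps$.

\subsection{The spin of a vortex}

A particle of spin $s$ that is carried around a loop acquires the phase $\exp(is\int\kappa\,\rd A)$, where the integral is over the enclosed region; cf. \cite{R08}.

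\begin{corollary}
Assume that $g$ has constant curvature $\kappa$, and that $\mu$ and $m$ are constant. Then, for every loop as in Theorem~\ref{thm:main},
\[
\Hol(\bz)=\exp\Big(\frac{i\kappa\,\mathrm{Area}(\bz)}{16}\Big)\rho(\beta)+O(e^{-cR}),
\]
where $\mathrm{Area}(\bz)$ is the signed $g$-area enclosed by the strands in $U$. In particular, on a flat torus the holonomy is $\rho(\beta)+O(e^{-cR})$.
\end{corollary}

\begin{proof}
The proofs in Section~\ref{sec:locality} compare two families only over the disc $O$. So they also apply when the families correspond under an orientation preserving isometry between two discs. Here any two points have isometric neighborhoods of a fixed radius. Thus $\Omega_1$ is negligibly close to a constant multiple of the area form $\rd A_g$. By Lemma~\ref{lem:flux} and the Gauss--Bonnet theorem, $\Omega_1\approx\frac\kappa{32\pi}\rd A_g$.
\end{proof}

\subsection{Bundles over the vortex moduli space}

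It was observed in \cite[Section~4.1]{N21} that only the projectivization of $\cK$ descends to a finite cover of $\Sym^d(\Sigma)$, because the gauge transformation $-1$ of $\cL$ acts on $\cK$ as $-1$. On $\cG$, it acts as the fermion parity. Thus the even part of $\cG$ descends as a vector bundle with connection. Summing it over the $2^{b_1(\Sigma)}$ square roots of $\cV$ gives a vector bundle of rank $2^{b_1(\Sigma)+k-1}$ over $\Sym^{2k}(\Sigma)$ itself. This is the Verlinde number of the Ising theory with $2k$ spin fields.

For $\Sigma=S^2$, the Majorana bundle is a bundle over the sphere $S^{4k+1}$. It is shown in \cite{N21} to be trivial for $k=1$, and the next case is left undecided there.

\begin{corollary}
The Majorana bundle over $S^{4k+1}$ is trivial for every $k\geqslant1$.
\end{corollary}

\begin{proof}
As in the proof of Lemma~\ref{lem:chern}, $H^-$ stays injective while $t$ decreases to zero. So $\cK$ is isomorphic to the real bundle underlying $\ker D^+$. Every $\cL|_{\{\bz\}\times S^2}$ is holomorphically isomorphic to $\mathcal O(k)$. Thus $\ker D^+$ is the tensor product of the fixed space $H^0(\mathcal O(k-1))$ with a complex line bundle. This line bundle is trivial, because $H^2(S^{4k+1};\Z)=0$.
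\end{proof}

\appendix

\section{The Berry connection in Fock space}\label{app:fock}

We use two standard facts; cf. \cite{SS65} and \cite[Chapter~12]{PS86}.
\begin{enumerate}
\item Let $P_1$ be an orthogonal projection with $P_1+\overline P_1=1$, such that $P_1-P_0$ is Hilbert--Schmidt. Then the vectors annihilated by $\gamma(\overline\psi)$ for all $\psi\in\im P_1$ form a line in $\cF$. This line lies in the domain of every power of the number operator, and $\cF$ is the Fock space of $\im P_1$ with this line as its vacuum.
\item A skew-adjoint trace class operator $X$ on $\cH$ defines a bounded, skew-adjoint operator $q(X)$ on $\cF$, quadratic in $\gamma$, with $[q(X),\gamma(\psi)]=\gamma(X\psi)$. The map $q$ is a Lie algebra homomorphism, continuous in the trace norm. If $X$ rotates an orthonormal pair $\psi,\psi'$ at unit speed, then $q(X)=\frac12\gamma(\psi')\gamma(\psi)$.
\end{enumerate}

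\begin{proof}[Proof of Lemma~\ref{lem:fock}]
Choose an orthogonal complex structure on $\cK$, and apply (1) to the sum of $P$ and the projection onto $\cK^{1,0}$. This identifies $\cG$ with $\bigwedge\cK^{1,0}$, which is an irreducible Clifford module of dimension $2^k$.

Trivialize $\cL$ locally, and write $\nabla=\rd+Y$. Suppose first that $Y=0$. Following Kato \cite{K50}, let
\[
X=(\rd P)P+(\rd\Pi)\Pi+(\rd\overline P)\overline P.
\]
This 1-form is real, skew-adjoint and of trace class, and it is off-diagonal with respect to $P$, $\Pi$, $\overline P$. The connection $\rd-X$ preserves the three projections, and restricts to the projected connection on the image of each. Hence $\rd-q(X)$ preserves $\cG$ and commutes with the Clifford multiplication. In particular, $\cG$ is a smooth bundle. The same construction shows that $\cG$ depends continuously on $P$ in the trace norm.

Every term of $q(X)$ changes the number of quasiparticles in $\im P$. So $q(X)\cG$ is orthogonal to $\cG$, and $\rd-q(X)$ restricts to the Berry connection. Its curvature is $q(Z)$, where the curvature $Z$ of $\rd-X$ is block diagonal, with $PZP=P\,\rd P\wedge\rd P$. If $\psi\in\im P$ is a unit eigenvector of a block diagonal operator, with eigenvalue $i\lambda$, then its contribution to $q$ is $i\lambda(N_\psi-\frac12)$, where $N_\psi$ is the occupation number. Therefore, on $\cG$,
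\[
q(Z)=q(\Pi Z\Pi)-\tfrac12\Tr(P\,\rd P\wedge\rd P),
\]
and the first term is traceless on $\cG$.

In general, $Y$ is a real, skew-adjoint multiplication operator that commutes with $P_0$. It adds to the connection the compression to $\cG$ of the derivation of $\bigwedge E$ induced by $Y$. This compression is well defined, by (1). Its commutator with $\gamma(\psi)$, for $\psi\in\cK$, is $\gamma(\Pi Y\psi)$. By irreducibility, it equals $q(\Pi Y\Pi)$ plus a scalar, and the scalar is its normalized trace. The occupation numbers, averaged over $\cG$, are given by the operator $\overline P+\frac12\Pi$. So the scalar is
\[
\Tr\big(P_0Y(\overline P+\tfrac12\Pi)\big)=-\tfrac12\Tr\big(P_0Y(P-P_0)\big)+\tfrac12\Tr\big(P_0Y(\overline P-\overline P_0)\big)=-\tfrac12\Tr\big(Y(P-P_0)\big).
\]
The last step follows by conjugating the second trace, which is imaginary. Thus the Clifford multiplication is parallel also when $Y\neq0$. At any given point, we can choose the trivialization so that $Y=0$ and $\rd Y=F_\cH$ there. This gives \eqref{eq:Omega}.

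Over a contractible base, $\cG$ is the tensor product of the spinor bundle of $\cK$ with a line bundle. As the Clifford multiplication is parallel, the connection is the product of the spin connection and a connection on this line bundle. The curvature of the spin connection is traceless, so the Chern form of the line bundle is $\Omega$. This proves \eqref{eq:hol}.
\end{proof}

\end{document}
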